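\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Confidence bands in functional linear regression]{A short proof of the validity of PCA-based confidence bands in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Imaizumi and Kato on confidence bands for the slope function in functional linear regression. Their band is built around an estimator based on principal component analysis (PCA), and their proof combines perturbation bounds for individual eigenfunctions with concentration and anti-concentration inequalities. We show that these tools can be dispensed with. The squared error of the estimator is exactly a quadratic form in the noise plus a squared bias. The bias is bounded directly from the eigenvalue equation, and Lyapunov's central limit theorem does the rest. The proof needs weaker assumptions than the original one, and in particular no spacing of the eigenvalues. A Lindeberg replacement extends it to all errors with a finite fourth moment, without further conditions on the predictor or the cut-off level.
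\end{abstract}

\maketitle

\section{Introduction}

In many regression problems the predictor is a curve, such as a spectrum or a temperature record. The functional linear model is the usual starting point for such data, and its slope function is commonly estimated by regressing the response on the leading empirical principal components \citep{RaSi05,HaHo07}. Let $I$ be a compact interval, let $X$ be a random element of $L^{2}(I)$ with $\Ep(\|X\|^{2})<\infty$, and suppose that the scalar response $Y$ obeys
\begin{equation}
Y=a+\int_{I}b(t)[X(t)-\Ep\{X(t)\}]dt+\varepsilon,\quad \Ep(\varepsilon)=0,\quad \Ep(\varepsilon^{2})=\sigma^{2}\in(0,\infty),
\label{eq: model}
\end{equation}
with $\varepsilon$ independent of $X$. The unknown parameters are $a\in\R$, $b\in L^{2}(I)$, and $\sigma^{2}$.

\cite{ImKa19} construct a band around the PCA-based estimator of $b$. Their main theorem states that, for Gaussian errors, the band covers $b$ outside a prescribed fraction of $I$ with at least the nominal asymptotic probability, and it bounds the width of the band. Their second theorem treats non-Gaussian errors under stronger assumptions. The difficulty in both is that the basis of the estimator is itself estimated, and they deal with it by comparing each empirical eigenfunction with its population counterpart.

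The aim of this paper is to prove both theorems without making that comparison. In the empirical basis the noise and the bias are orthogonal, and the bias is the distance from $b$ to the span of the leading empirical eigenfunctions. It is therefore enough to know that a population eigenfunction whose eigenvalue lies well above the cut-off is close to this span, which can be read off from the eigenvalue equation. The only outside results we use are Weyl's inequality and the basic inequalities and limit theorems of a first course in probability. The assumptions become weaker as a by-product, and one set of conditions on the predictor and the cut-off level serves for Gaussian and non-Gaussian errors alike.

Inference in functional linear models has also been studied by \cite{MuSt05}, \cite{CaMaSa07}, \cite{ShCh15}, \cite{DeTa21}, and \cite{KuDiDe22}, among others. Those papers concern other estimators or other targets, and we know of no proof of the theorems of \cite{ImKa19} besides the original one. In technique, the closest works are \cite{Wa18} and \cite{HuWa22}, which bound the risk of principal component regression. They start from the decomposition of the estimator that we use, and they too circumvent small eigenvalue gaps by splitting the spectrum at an auxiliary index below the cut-off. Their rates are for sub-Gaussian predictors, and they do not study limit distributions or coverage. Rates of convergence without spacing conditions are also known for general spectral regularization methods \citep{BlMu18}.

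Both of our lemmas rest on classical ideas. Lemma \ref{lem: bias} uses the one-vector case of the argument behind the $\sin\Theta$ theorem of \cite{DaKa70}, in the gap-free manner of \cite{AlLi16}. Lemma \ref{lem: replacement} is Lindeberg's method for quadratic forms, as in \cite{Ro79} and \cite{MoODOl10}; see also \cite{dJ87}. Our contribution is to show that these elementary facts, which we prove in full, suffice for the coverage theorems.

Section \ref{sec: methodology} recalls the band and compares the two proofs, Section \ref{sec: theory} states the theorems, and Section \ref{sec: conclusion} sums up. The proofs are in Appendix \ref{sec: proofs}. Theorem numbers in \cite{ImKa19}, and our description of its proofs, refer to the arXiv version.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^{2}(I)$, $|||\cdot|||$ for the norm of $L^{2}(I^{2})$, and $(f\otimes g)(s,t)=f(s)g(t)$. A kernel $R\in L^{2}(I^{2})$ is identified with its integral operator, so that $|||R|||^{2}=\sum_{j}\|Rf_{j}\|^{2}$ for any orthonormal basis $\{f_{j}\}$. The operator norm of a matrix is $\|\cdot\|_{\mathrm{op}}$, Lebesgue measure is $\lambda$, and the standard normal distribution function is $\Phi$.

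\section{Methodology}
\label{sec: methodology}

\subsection{Functional principal component analysis}

As in \cite{ImKa19}, the operator with kernel $K(s,t)=\Cov\{X(s),X(t)\}$ is assumed to be injective. Given an i.i.d.\ sample $(Y_{i},X_{i})$, $i=1,\dots,n$, from (\ref{eq: model}), with errors $\varepsilon_{i}$ and sample means $\overline{Y},\overline{X},\overline{\varepsilon}$, put $\hat{K}=n^{-1}\sum_{i=1}^{n}(X_{i}-\overline{X})\otimes(X_{i}-\overline{X})$. Choose orthonormal bases $\{\phi_{j}\}$ and $\{\hat{\phi}_{j}\}$ of $L^{2}(I)$, the latter as a function of the design $X_{1}^{n}=(X_{1},\dots,X_{n})$, such that
\[
K\phi_{j}=\kappa_{j}\phi_{j},\quad \kappa_{1}\geq\kappa_{2}\geq\cdots>0,\qquad
\hat{K}\hat{\phi}_{j}=\hat{\kappa}_{j}\hat{\phi}_{j},\quad \hat{\kappa}_{1}\geq\hat{\kappa}_{2}\geq\cdots\geq0.
\]
Let $b_{j}=\langle b,\phi_{j}\rangle$ and $\hat{\xi}_{i,j}=\langle X_{i}-\overline{X},\hat{\phi}_{j}\rangle$. The PCA-based estimator with non-random cut-off level $m_{n}$, and the corresponding estimator of $\sigma^{2}$, are
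\[
\hat{b}=\sum_{j=1}^{m_{n}}\hat{b}_{j}\hat{\phi}_{j}\quad\text{with}\quad\hat{b}_{j}=\frac{1}{n\hat{\kappa}_{j}}\sum_{i=1}^{n}\hat{\xi}_{i,j}Y_{i},\qquad
\hat{\sigma}^{2}=\frac{1}{n}\sum_{i=1}^{n}\bigl(Y_{i}-\overline{Y}-\langle X_{i}-\overline{X},\hat{b}\rangle\bigr)^{2}.
\]
On the event $\{\hat{\kappa}_{m_{n}}=0\}$, whose probability will tend to zero, these quantities and those below may be defined arbitrarily.

\subsection{Construction of confidence bands}

Fix $\tau_{1},\tau_{2}\in(0,1)$. Take i.i.d.\ $\chi^{2}(1)$ variables $\eta_{1},\eta_{2},\dots$, independent of the data, and let $\hat{c}_{n}$ be the $(1-\tau_{1})$-quantile of $(\sum_{j=1}^{m_{n}}\eta_{j}/\hat{\kappa}_{j})^{1/2}$ given $X_{1}^{n}$. The band of \cite{ImKa19} is
\begin{equation}
\hat{\mathcal{C}}(t)=\left[\hat{b}(t)-\frac{\hat{\sigma}\hat{c}_{n}}{\sqrt{n\tau_{2}\lambda(I)}},\ \hat{b}(t)+\frac{\hat{\sigma}\hat{c}_{n}}{\sqrt{n\tau_{2}\lambda(I)}}\right],\quad t\in I.
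\label{eq: band}
\end{equation}
The coverage property to be proved, which is of the type considered by \cite{CaLoMa14}, is
\begin{equation}
\Pr\left\{\lambda\bigl(\{t\in I:b(t)\notin\hat{\mathcal{C}}(t)\}\bigr)\leq\tau_{2}\lambda(I)\right\}\geq1-\tau_{1}+o(1).
\label{eq: coverage}
\end{equation}
If $n\|\hat{b}-b\|^{2}\leq\hat{\sigma}^{2}\hat{c}_{n}^{2}$, then by Markov's inequality for the function $(\hat{b}-b)^{2}$, the set on which the band misses $b$ has measure at most $\tau_{2}\lambda(I)$. Hence (\ref{eq: coverage}) is a consequence of
\begin{equation}
\Pr\bigl(n\|\hat{b}-b\|^{2}\leq\hat{\sigma}^{2}\hat{c}_{n}^{2}\bigr)\to1-\tau_{1}.
\label{eq: ball}
\end{equation}
We keep this reduction from \cite{ImKa19}, who attribute its idea to \cite{JuLa03}.

\subsection{Comparison with the proof of \cite{ImKa19}}

The original proof of (\ref{eq: ball}) splits $\hat{b}-b$ into four terms involving both bases. It draws on the following results.
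\begin{enumerate}
\item[(a)] Bounds for $\|\hat{\phi}_{j}-\phi_{j}\|$, uniform in $j\leq m_{n}$, from the perturbation analysis of \cite{HaHo07}, and a bound for $\sum_{j\leq m_{n}}\langle b,\hat{\phi}_{j}-\phi_{j}\rangle^{2}$ from the proof of Theorem 1 in \cite{ImKa16}.
\item[(b)] An anti-concentration inequality for weighted sums of $\chi^{2}(1)$ variables \citep{XuZhWu14}, and the Gaussian concentration inequality.
\item[(c)] For non-Gaussian errors, the multivariate Berry--Esseen bound of \cite{Be05} for convex sets, together with maximal inequalities for the estimated scores.
\end{enumerate}

We replace (a) by Lemma \ref{lem: bias}, a deterministic inequality whose application requires only $|||\hat{K}-K|||=O_{\Pr}(n^{-1/2})$. We replace (b) by the asymptotic normality of $\sum_{j}\eta_{j}/\hat{\kappa}_{j}$, which determines the size of $\hat{c}_{n}$ and lets Slutsky's lemma absorb all remainders. (\cite{ImKa19} mention this normal approximation as a way to compute $\hat{c}_{n}$, but do not use it in their proofs.) Finally, we replace (c) by a third-order Taylor expansion in one real variable, since only a scalar quadratic form has to be approximated.

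\section{Theoretical guarantees}
\label{sec: theory}

\subsection{Case with Gaussian errors}

Both theorems are proved under the following assumption.

\begin{assumption}
\label{as: 1}
For some $\alpha>1$, $\beta>\alpha/2+1/4$, and $C_{1}>1$, we have (i) $\Ep\{\|X-\Ep(X)\|^{4}\}\leq C_{1}$; (ii) $C_{1}^{-1}j^{-\alpha}\leq\kappa_{j}\leq C_{1}j^{-\alpha}$ for $j\geq1$; (iii) $|b_{j}|\leq C_{1}j^{-\beta}$ for $j\geq1$; (iv) $m_{n}^{2\alpha}/n\to0$ and $m_{n}^{\alpha+2\beta-1/2}/n\to\infty$.
\end{assumption}

This is implied by Assumption 1 of \cite{ImKa19}. With $\xi_{j}=\langle X-\Ep(X),\phi_{j}\rangle$, they require $\alpha>1$, $\beta>\alpha/2+3/2$, Condition (iii), and, for a constant $C$ and all $j$,
\begin{equation}
\begin{gathered}
\Ep(\xi_{j}^{4})\leq C\kappa_{j}^{2},\qquad \kappa_{j}\leq Cj^{-\alpha},\qquad \kappa_{j}-\kappa_{j+1}\geq C^{-1}j^{-\alpha-1},\\
m_{n}^{2\alpha+2}/n\to0,\qquad m_{n}^{\alpha+2\beta-1}/n\to\infty.
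\end{gathered}
\label{eq: original}
\end{equation}
Under (\ref{eq: original}), Minkowski's inequality gives $\Ep\{(\sum_{j}\xi_{j}^{2})^{2}\}\leq C(\sum_{j}\kappa_{j})^{2}<\infty$, and summing the spacings gives $\kappa_{j}\geq j^{-\alpha}/(C\alpha)$. So (i) and (ii) hold for a suitable $C_{1}$, while (iv) is immediate. The next theorem therefore contains Theorem 1 of \cite{ImKa19}.

\begin{theorem}
\label{thm: gaussian}
Suppose that Assumption \ref{as: 1} holds and that $\varepsilon\sim N(0,\sigma^{2})$. Then (\ref{eq: ball}), and hence (\ref{eq: coverage}), holds for all $\tau_{1},\tau_{2}\in(0,1)$, and the band (\ref{eq: band}) has width $O_{\Pr}(\sqrt{m_{n}^{\alpha+1}/n})$.
\end{theorem}

The noise part of $n\|\hat{b}-b\|^{2}$ has conditional mean of order $m_{n}^{\alpha+1}$ and standard deviation of order $m_{n}^{\alpha+1/2}$. The proof thus comes down to checking that the bias contributes $o_{\Pr}(m_{n}^{\alpha+1/2})$ and that $\hat{\sigma}^{2}-\sigma^{2}=o_{\Pr}(m_{n}^{-1/2})$.

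\subsection{Case with non-Gaussian errors}

Normality can be replaced by a moment condition on the error alone.

\begin{theorem}
\label{thm: general}
The conclusions of Theorem \ref{thm: gaussian} hold under Assumption \ref{as: 1} for every error distribution in (\ref{eq: model}) with $\Ep(\varepsilon^{4})<\infty$.
\end{theorem}

This contains Theorem 2 of \cite{ImKa19}. That theorem also assumes $\Ep(\varepsilon^{4})<\infty$, and it strengthens (\ref{eq: original}) by requiring $\Ep(\xi_{j}^{2q})\leq C\kappa_{j}^{q}$ and $m_{n}^{7/(2-2/q)}/n\to0$ for an integer $q\geq2$, with a matching lower bound on $\beta$.

\begin{remark}[Vanishing $\tau_{2}$]
Since (\ref{eq: ball}) does not involve $\tau_{2}$, we may take any sequence $\tau_{2}=\tau_{2,n}\in(0,1)$ in (\ref{eq: coverage}). The bound on the width is then multiplied by $\tau_{2,n}^{-1/2}$.
\end{remark}

\begin{remark}[Uniformity]
Fix $\alpha,\beta,C_{1}$ and a sequence $m_{n}$ satisfying (iv). Consider the class of distributions of $(Y,X)$ that satisfy (\ref{eq: model}), Conditions (i)--(iii), $\sigma^{2}\geq C_{1}^{-1}$, and $\Ep(\varepsilon^{4})\leq C_{1}$. On this class every bound in Appendix \ref{sec: proofs} depends on the distribution only through $\alpha,\beta,C_{1}$. The proofs therefore apply along any sequence of distributions in the class, so that (\ref{eq: coverage}) and (\ref{eq: ball}) hold uniformly over it. This remark and the preceding one recover the two refinements noted in \cite{ImKa19}.
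\end{remark}

\section{Conclusion}
\label{sec: conclusion}

We have derived the validity of the band of \cite{ImKa19} from an orthogonal decomposition, an elementary bound on the bias, and the one-dimensional central limit theorem. The argument shows that coverage does not depend on accurate estimation of individual eigenfunctions. It continues to hold when eigenvalues are tied, so that the eigenfunctions are not even identified.

\appendix

\section{Proofs}
\label{sec: proofs}

Write $m=m_{n}$ and $\Delta=\hat{K}-K$, and let $Q$ be the orthogonal projection onto $\{\hat{\phi}_{1},\dots,\hat{\phi}_{m}\}^{\perp}$. Note that $m\to\infty$ by Condition (iv). The constants implicit in $\lesssim$ and $\asymp$ are non-random and depend only on $\alpha,\beta,C_{1}$.

\subsection{Proof of Theorem \ref{thm: gaussian}}

The bias is controlled by the following lemma.

\begin{lemma}
\label{lem: bias}
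If $\kappa_{k}\geq2\hat{\kappa}_{m}$, then
\[
\|Qb\|\leq2\,|||\Delta|||\,\Bigl(\sum_{j\leq k}b_{j}^{2}/\kappa_{j}^{2}\Bigr)^{1/2}+\Bigl(\sum_{j>k}b_{j}^{2}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Expansion in the basis $\{\hat{\phi}_{j}\}$ shows that $\|Q\hat{K}f\|\leq\hat{\kappa}_{m}\|Qf\|$ for every $f$. Hence
\[
\kappa_{j}\|Q\phi_{j}\|=\|Q(\hat{K}-\Delta)\phi_{j}\|\leq\hat{\kappa}_{m}\|Q\phi_{j}\|+\|\Delta\phi_{j}\|,
\]
and so $\|Q\phi_{j}\|\leq2\|\Delta\phi_{j}\|/\kappa_{j}$ for $j\leq k$. Insert this in $\|Qb\|\leq\sum_{j\leq k}|b_{j}|\,\|Q\phi_{j}\|+\|\sum_{j>k}b_{j}\phi_{j}\|$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gaussian}]
We may assume that $\Ep(X)=0$. Then $\Delta=n^{-1}\sum_{i}(X_{i}\otimes X_{i}-K)-\overline{X}\otimes\overline{X}$, so that $\Ep(|||\Delta|||)\leq\{\Ep(\|X\|^{4})/n\}^{1/2}+\Ep(\|X\|^{2})/n\lesssim n^{-1/2}$. Since $\sqrt{n}\kappa_{m}\to\infty$, the event $\mathcal{E}_{n}=\{|||\Delta|||\leq\kappa_{m}/2\}$ has probability tending to one. We condition on $\mathcal{E}_{n}$ from now on. This changes every probability by $o(1)$, and since $\mathcal{E}_{n}$ depends only on the design, the errors keep their distribution and remain independent of the design.

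Weyl's inequality $\sup_{j}|\hat{\kappa}_{j}-\kappa_{j}|\leq|||\Delta|||$ \citep[Lemma 4.2]{Bo00} gives $\kappa_{j}/2\leq\hat{\kappa}_{j}\leq2\kappa_{j}$ for $j\leq m$. Consequently, for $j\leq m$,
\begin{equation}
\mu_{n}:=\sum_{l\leq m}\hat{\kappa}_{l}^{-1}\asymp m^{\alpha+1},\quad
s_{n}:=\Bigl(2\sum_{l\leq m}\hat{\kappa}_{l}^{-2}\Bigr)^{1/2}\asymp m^{\alpha+1/2},\quad
w_{j}:=\frac{1}{s_{n}\hat{\kappa}_{j}}\lesssim m^{-1/2}.
\label{eq: orders}
\end{equation}

\textbf{Step 1} (Decomposition). Since $n^{-1}\sum_{i}\hat{\xi}_{i,j}(X_{i}-\overline{X})=\hat{K}\hat{\phi}_{j}=\hat{\kappa}_{j}\hat{\phi}_{j}$, the vectors $u_{j}=(n\hat{\kappa}_{j})^{-1/2}(\hat{\xi}_{1,j},\dots,\hat{\xi}_{n,j})^{T}$, $j\leq m$, are orthonormal in $\R^{n}$. Let $e=(\varepsilon_{1},\dots,\varepsilon_{n})^{T}/\sigma$ and $Z_{j}=u_{j}^{T}e$, so that $\Ep(Z_{j}^{2})=1$. Substituting (\ref{eq: model}) in $\hat{b}_{j}$, and using the same identity together with $\sum_{i}\hat{\xi}_{i,j}=0$, we get $\hat{b}_{j}=\langle b,\hat{\phi}_{j}\rangle+\sigma Z_{j}/\sqrt{n\hat{\kappa}_{j}}$. Therefore
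\begin{equation}
\hat{b}-b=\sum_{j\leq m}\frac{\sigma Z_{j}}{\sqrt{n\hat{\kappa}_{j}}}\hat{\phi}_{j}-Qb,
\label{eq: decomposition}
\end{equation}
and the terms on the right are mutually orthogonal. With $T_{n}=\sum_{j\leq m}w_{j}(Z_{j}^{2}-1)$, it follows that
\begin{equation}
n\|\hat{b}-b\|^{2}=\sigma^{2}(\mu_{n}+s_{n}T_{n})+n\|Qb\|^{2}.
\label{eq: pythagoras}
\end{equation}

\textbf{Step 2} (Bias). Let $k=\lfloor(4C_{1}^{2})^{-1/\alpha}m\rfloor$. For large $n$ we have $1\leq k\leq m$, $k\asymp m$, and $\kappa_{k}\geq4C_{1}m^{-\alpha}\geq4\kappa_{m}\geq2\hat{\kappa}_{m}$. By Lemma \ref{lem: bias},
\begin{equation}
n\|Qb\|^{2}\lesssim n\,|||\Delta|||^{2}\sum_{j\leq m}j^{2\alpha-2\beta}+nm^{1-2\beta}=o_{\Pr}(m^{\alpha+1/2}).
\label{eq: bias}
\end{equation}
Here we used $n\,|||\Delta|||^{2}=O_{\Pr}(1)$ and $2\alpha-2\beta<\alpha-1/2$ for the first term, and Condition (iv) for the second.

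\textbf{Step 3} (Error variance). Since $\Ep(\varepsilon^{4})<\infty$, we have $\tilde{\sigma}^{2}:=n^{-1}\sum_{i}(\varepsilon_{i}-\overline{\varepsilon})^{2}=\sigma^{2}+O_{\Pr}(n^{-1/2})$. The $i$-th residual in $\hat{\sigma}^{2}$ equals $\varepsilon_{i}-\overline{\varepsilon}-\langle X_{i}-\overline{X},\hat{b}-b\rangle$. The triangle inequality in $\R^{n}$, followed by (\ref{eq: decomposition}) and (\ref{eq: bias}), gives
\[
n(\hat{\sigma}-\tilde{\sigma})^{2}\leq n\langle\hat{K}(\hat{b}-b),\hat{b}-b\rangle\leq\sigma^{2}\sum_{j\leq m}Z_{j}^{2}+n\hat{\kappa}_{m}\|Qb\|^{2}=O_{\Pr}(m).
\]
As $m^{2}/n\to0$, we obtain
\begin{equation}
\hat{\sigma}^{2}-\sigma^{2}=O_{\Pr}(\sqrt{m/n})=o_{\Pr}(m^{-1/2}).
\label{eq: variance}
\end{equation}

\textbf{Step 4} (Normal limit). Given the design, $G_{n}=\sum_{j\leq m}w_{j}(\eta_{j}-1)$ is a sum of independent centered variables with total variance one, and its $(1-\tau_{1})$-quantile is $(\hat{c}_{n}^{2}-\mu_{n})/s_{n}$. By (\ref{eq: orders}), $\sum_{j\leq m}w_{j}^{3}\lesssim m^{-1/2}$. Lyapunov's central limit theorem thus applies along every sequence of designs in $\mathcal{E}_{n}$. As $\Phi$ is continuous and strictly increasing, quantiles converge as well. Hence, uniformly over such designs,
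\begin{equation}
G_{n}\stackrel{d}{\to}N(0,1)\quad\text{and}\quad(\hat{c}_{n}^{2}-\mu_{n})/s_{n}\to\Phi^{-1}(1-\tau_{1}).
\label{eq: quantile}
\end{equation}
In particular $\hat{c}_{n}^{2}=O(m^{\alpha+1})$, which with (\ref{eq: variance}) proves the bound on the width. Moreover, by (\ref{eq: pythagoras})--(\ref{eq: quantile}) and $s_{n}\asymp m^{\alpha+1/2}$,
\begin{align*}
\frac{n\|\hat{b}-b\|^{2}-\hat{\sigma}^{2}\hat{c}_{n}^{2}}{\sigma^{2}s_{n}}
&=T_{n}-\frac{\hat{c}_{n}^{2}-\mu_{n}}{s_{n}}+\frac{n\|Qb\|^{2}-(\hat{\sigma}^{2}-\sigma^{2})\hat{c}_{n}^{2}}{\sigma^{2}s_{n}}\\
&=T_{n}-\Phi^{-1}(1-\tau_{1})+o_{\Pr}(1).
\end{align*}
By Slutsky's lemma, (\ref{eq: ball}) follows once we know that
\begin{equation}
T_{n}\stackrel{d}{\to}N(0,1).
\label{eq: clt}
\end{equation}
For Gaussian errors, $Z_{1},\dots,Z_{m}$ are i.i.d.\ $N(0,1)$ given the design, because the $u_{j}$ are orthonormal. So $T_{n}$ has the same distribution as $G_{n}$, and (\ref{eq: clt}) holds.
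\end{proof}

\subsection{Proof of Theorem \ref{thm: general}}

The next lemma compares a quadratic form with its Gaussian counterpart. We write $\ii$ for the imaginary unit.

\begin{lemma}
\label{lem: replacement}
Let $A$ be a real symmetric $n\times n$ matrix, and let $g$ be a standard normal vector in $\R^{n}$. Let $e$ be a random vector in $\R^{n}$ whose coordinates are independent, with mean zero, variance one, and fourth moments at most $M$, where $M\geq3$. Then for every $\theta\in\R$,
\[
\bigl|\Ep\{\exp(\ii\theta e^{T}Ae)\}-\Ep\{\exp(\ii\theta g^{T}Ag)\}\bigr|
\leq2|\theta|\Bigl(M\sum_{i=1}^{n}A_{i,i}^{2}\Bigr)^{1/2}+3|\theta|^{3}M^{3/2}\|A\|_{\mathrm{op}}\tr(A^{2}).
\]
\end{lemma}

\begin{proof}
Write $x^{T}Ax=F(x)+\sum_{i}A_{i,i}(x_{i}^{2}-1)$, where $F(x)=\tr(A)+\sum_{i\neq l}A_{i,l}x_{i}x_{l}$. For $x=e$ and for $x=g$, the difference $x^{T}Ax-F(x)$ has second moment at most $M\sum_{i}A_{i,i}^{2}$. So passing from $x^{T}Ax$ to $F(x)$ in both expectations costs at most the first term of the bound.

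Take $e$ and $g$ independent, and replace $e_{i}$ by $g_{i}$ in $F$ successively for $i=1,\dots,n$. At the $i$-th replacement $F(x)=U+2x_{i}L$, where $L=\sum_{l:\,l\neq i}A_{i,l}x_{l}$ and $(U,L)$ is independent of $(e_{i},g_{i})$. If $r_{i}$ is the Euclidean norm of the $i$-th row of $A$, then expanding $L^{4}$ gives $\Ep(L^{4})\leq Mr_{i}^{4}$. Now apply $|\exp(\ii y)-1-\ii y+y^{2}/2|\leq|y|^{3}/6$ with $y=2\theta x_{i}L$. Because $e_{i}$ and $g_{i}$ share their first two moments, the replacement changes $\Ep[\exp\{\ii\theta F(x)\}]$ by at most
\[
\frac{|2\theta|^{3}}{6}\,\Ep(|e_{i}|^{3}+|g_{i}|^{3})\,\Ep(|L|^{3})\leq3|\theta|^{3}M^{3/2}r_{i}^{3}.
\]
Sum over $i$, using $r_{i}\leq\|A\|_{\mathrm{op}}$ and $\sum_{i}r_{i}^{2}=\tr(A^{2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
The proof of Theorem \ref{thm: gaussian} used normality only to verify (\ref{eq: clt}), so we keep its notation and conditioning and prove (\ref{eq: clt}) afresh. The matrix $A=\sum_{j\leq m}w_{j}u_{j}u_{j}^{T}$ is a function of the design. We have $T_{n}=e^{T}Ae-\tr(A)$, and for an independent standard normal vector $g$, the variable $g^{T}Ag-\tr(A)$ has the same conditional distribution as $G_{n}$. By (\ref{eq: orders}), $\tr(A^{2})=1/2$ and $\|A\|_{\mathrm{op}}\lesssim m^{-1/2}$. By Bessel's inequality,
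\[
0\leq A_{i,i}=\sum_{j\leq m}\frac{\hat{\xi}_{i,j}^{2}}{ns_{n}\hat{\kappa}_{j}^{2}}\leq\frac{\|X_{i}-\overline{X}\|^{2}}{ns_{n}\hat{\kappa}_{m}^{2}}\lesssim\frac{m^{\alpha-1/2}}{n}\|X_{i}-\overline{X}\|^{2},
\]
so Conditions (i) and (iv) give $\sum_{i}A_{i,i}^{2}=O_{\Pr}(m^{2\alpha-1}/n)=o_{\Pr}(1)$. Lemma \ref{lem: replacement}, applied given the design, now shows that for every $\theta\in\R$,
\[
\Ep\{\exp(\ii\theta T_{n})\mid X_{1}^{n}\}-\Ep\{\exp(\ii\theta G_{n})\mid X_{1}^{n}\}=o_{\Pr}(1).
\]
The left side is bounded, so its expectation tends to zero. Together with (\ref{eq: quantile}) and L\'{e}vy's continuity theorem, this proves (\ref{eq: clt}).
\end{proof}

\end{document}
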